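# A short proof of the monomial expansion of the α-chromatic symmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haglund, Oh and Yoo expanded the α-chromatic symmetric function of a Dyck path in monomial symmetric functions and $q$-binomial coefficients. Their proof passes through LLT polynomials, the Carlsson–Mellit identity and superization. We give a short, self-contained proof: both sides count the same chains in a lexicographic product of three posets, bracketed in the two possible ways. The same chains give a simpler statistic and their falling factorial expansion. Combined with the $P$-tableau theorem, they also give an explicit rule for the Schur coefficients.

## 1. The theorem

Encode an $n$-Dyck path $\pi$ by its Hessenberg function, a nondecreasing map $h:[n]\to[n]$ with $h(u)\ge u$. Let $P$ be the poset on $[n]$ in which $u<_\pi v$ means $h(u)<v$. An *edge* is a pair of incomparable elements of $P$, that is, a pair $u<v\le h(u)$.

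A *colouring* is a map $\kappa$ from $[n]$ to a totally ordered set. It is *proper* if the two ends of each edge have different colours. An *inversion* of $\kappa$ is an edge $u<v$ with $\kappa(u)>\kappa(v)$, and $\operatorname{inv}(\kappa)$ is the number of inversions. With $\mathbb P=\{1,2,\dots\}$, the Shareshian–Wachs function is

$$
\chi_\pi[X;q]=\sum_{\kappa:[n]\to\mathbb P\ \text{proper}}q^{\operatorname{inv}(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(n)}.
$$

It is symmetric [SW, Theorem 4.5]; Appendix A recalls the short proof. For real $\alpha$, the *α-chromatic symmetric function* $\chi^{(\alpha)}_\pi[X;q]$ is its image under the substitution of power sums

$$
p_j\longmapsto \frac{q^{j\alpha}-1}{q^j-1}\,p_j. \tag{1}
$$

We write

$$
{a\brack n}_q=\prod_{i=1}^n\frac{q^{a-i+1}-1}{q^i-1}.
$$

For $A\subseteq[n-1]$ put

$$
g(A)=\sum_{i\in[n-1]\setminus A}(n-i)=\binom n2-n|A|+\sum_{i\in A}i.
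$$

For a word $w\in\mathbb P^n$ and a permutation $\sigma\in\mathfrak S_n$, let $\tilde w$ be the colouring $\sigma_i\mapsto w_i$, and define

$$
\begin{aligned}
\operatorname{Asc}(w,\sigma)&=\{i\in[n-1]:\ w_i<w_{i+1},\ \text{ or }\ w_i=w_{i+1}\text{ and }\sigma_i<_\pi\sigma_{i+1}\},\\
b(w,\sigma)&=\#\{i<j:\ w_i=w_j,\ \sigma_i>\sigma_j,\ \{\sigma_i,\sigma_j\}\text{ is an edge}\},\\
\operatorname{stat}(w,\sigma)&=\operatorname{inv}(\tilde w)+b(w,\sigma)+g(\operatorname{Asc}(w,\sigma)).
\end{aligned}
$$

This is the statistic of [HOY]. Appendix B explains how their notation for $b$ must be read. Let $M(\lambda)$ be the set of words in which each letter $i$ occurs $\lambda_i$ times.

**Theorem 1** (Haglund–Oh–Yoo [HOY, Theorem 3.1]). *For every $n$-Dyck path $\pi$ and every real $\alpha$,*

$$
\chi_\pi^{(\alpha)}[X;q]=\sum_{\lambda\vdash n}\ \sum_{(w,\sigma)\in M(\lambda)\times\mathfrak S_n}
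q^{\operatorname{stat}(w,\sigma)}{\alpha+|\operatorname{Asc}(w,\sigma)|\brack n}_q\,m_\lambda[X].
$$

## 2. Previous work and what is new

The only earlier proof of Theorem 1 that I know is the one in [HOY, §3.2]. It has five stages.

1. The Carlsson–Mellit identity [CM] replaces $\chi_\pi$ by a plethystic transform of a unicellular LLT polynomial.
2. Superization expands this transform as a signed sum, which an induction turns into a sum of products.
3. A product formula for the principal specialization of $\chi_\pi$, itself proved by superization, turns the products into sums over decorated colourings.
4. A bijection $\Phi$ between triples $(w,\sigma,\tau)$ and decorated colourings is constructed and inverted.
5. The statistics are transported through $\Phi$.

The coefficient of $m_{(n)}$ can also be obtained by specializing the fundamental quasisymmetric expansion of Chow [C] and Shareshian–Wachs [SW, Theorem 3.1]. Li and Zheng [LZ] recently treated the corresponding permutation statistics by barred permutations. We use neither result.

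**The new proof.** We observe that $\operatorname{Asc}$ records ascents in a lexicographic product of posets, and that proper colourings are chains in such a product. Theorem 1 then follows from the associativity of that product. Stages 1–3 disappear. Stages 4 and 5 reduce to listing a chain in increasing order and inspecting one edge.

Section 3 is the entire proof. It uses only the symmetry of $\chi_\pi$, which is already needed to define (1), and the generating function for partitions in a box.

**Further results.** Section 4 derives a version of Theorem 1 with a simpler statistic, and also the second main theorem of [HOY]. Section 5 gives a combinatorial rule for the coefficient of ${\alpha+k\brack n}_q s_\lambda$. In [HOY, Corollary 5.2] these coefficients are shown to be nonnegative using Kronecker coefficients, without a combinatorial rule. To my knowledge the rule is new.

**Borrowed ideas.** Colouring by pairs goes back to Gessel's bipartite $P$-partitions [Ge]. It is also the "$XY$-technique" of [HOY, §4], where it is applied to other results but not to Theorem 1. Sorting and then removing the forced strict increases is the standard device of Stanley's theory of $P$-partitions [St, §3.15], and it underlies $\Phi$ as well.

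## 3. Proof of Theorem 1

Each coefficient on either side is a polynomial in $q^\alpha$ over $\mathbb Q(q)$. So it suffices to treat positive integers $\alpha$. Put $D=\{0,1,\dots,\alpha-1\}$.

Substitution (1) now evaluates $\chi_\pi$ at the variables $q^dx_c$, for $(d,c)\in D\times\mathbb P$. Hence

$$
\chi_\pi^{(\alpha)}[X;q]=\sum_{\substack{\kappa=(d,c):[n]\to D\times\mathbb P\\ \text{proper}}}
q^{\operatorname{inv}(\kappa)}\prod_{v\in[n]}q^{d(v)}x_{c(v)}. \tag{2}
$$

By symmetry, any total order on the colours may be used to compute $\operatorname{inv}(\kappa)$. We compare $c$ first and break ties by $d$.

**The chains.** For posets $R$ and $S$, the lexicographic product $R\ltimes S$ is the set $R\times S$ with $(r,s)<(r',s')$ if $r<r'$, or if $r=r'$ and $s<s'$. It is associative. Consider the chains in

$$
(D\ltimes\mathbb P)\ltimes P=D\ltimes(\mathbb P\ltimes P)
$$

in which each $v\in[n]$ occurs exactly once as a third coordinate.

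On the left, $D\ltimes\mathbb P$ is totally ordered. So two triples are incomparable exactly when they have the same $(d,c)$ and their third coordinates form an edge. Our chains are therefore the graphs $\{(d(v),c(v),v):v\in[n]\}$ of the proper colourings in (2).

On the right, list such a chain in increasing order:

$$
(d_1,w_1,\sigma_1)<\dots<(d_n,w_n,\sigma_n).
$$

By definition, $(w_i,\sigma_i)<(w_{i+1},\sigma_{i+1})$ in $\mathbb P\ltimes P$ exactly when $i$ lies in $A=\operatorname{Asc}(w,\sigma)$. So a chain consists of an arbitrary pair $(w,\sigma)\in\mathbb P^n\times\mathfrak S_n$ and a sequence

$$
0\le d_1\le\dots\le d_n\le\alpha-1,\qquad d_i<d_{i+1}\ \text{ for } i\notin A. \tag{3}
$$

**The inversions.** Take an edge $\{\sigma_i,\sigma_j\}$ with $i<j$. If $w_i\ne w_j$, it is an inversion of $\kappa$ exactly when it is an inversion of $\tilde w$. If $w_i=w_j$, then $d_i<d_j$ by properness, so it is an inversion exactly when $\sigma_i>\sigma_j$. Thus the term of (2) belonging to this chain is

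$$
q^{\operatorname{inv}(\tilde w)+b(w,\sigma)}\;q^{d_1+\dots+d_n}\;x_{w_1}\cdots x_{w_n}.
$$

**The sum over $d$.** For each $i\in[n-1]\setminus A$, subtract $1$ from $d_{i+1},\dots,d_n$. This lowers the sum by $g(A)$ and turns (3) into the condition $0\le\tau_1\le\dots\le\tau_n\le\alpha+|A|-n$. The generating function for partitions in a box [St, §1.7] gives

$$
\sum_{d\text{ satisfying }(3)}q^{d_1+\dots+d_n}=q^{g(A)}{\alpha+|A|\brack n}_q, \tag{4}
$$

where both sides vanish if $\alpha+|A|<n$.

Taking the coefficient of $x_1^{\lambda_1}x_2^{\lambda_2}\cdots$ in (2) restricts $w$ to $M(\lambda)$ and proves the theorem. ∎

## 4. Two consequences

Following [SW], put

$$
\operatorname{Inv}(\sigma)=\#\{i<j:\ \sigma_i>\sigma_j,\ \{\sigma_i,\sigma_j\}\text{ is an edge}\}.
$$

**Corollary 2.** *Theorem 1 remains true when $\operatorname{stat}(w,\sigma)$ is replaced by $\operatorname{Inv}(\sigma)+g(\operatorname{Asc}(w,\sigma))$.*

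*Proof.* In (2), compare $d$ first and break ties by $c$. The colours then increase weakly along $\sigma$ and differ across each edge, so $\operatorname{inv}(\kappa)=\operatorname{Inv}(\sigma)$. The rest of the proof is unchanged. ∎

For a set partition $S$ of $[n]$, let $G_S$ be the graph on $[n]$ formed by the edges that lie inside blocks of $S$. Up to relabelling, this is the graph of the path $\beta(\pi,S)$ of [HOY]. Let $\chi_{G_S}[X;1]$ be its generating function of proper colourings.

**Corollary 3** ([HOY, Theorem 4.4]). *Summing over the set partitions $S$ of $[n]$, with $|S|$ the number of blocks,*

$$
\chi_\pi^{(\alpha)}[X;1]=\sum_S\alpha(\alpha-1)\cdots(\alpha-|S|+1)\,\chi_{G_S}[X;1].
$$

*Proof.* At $q=1$, (1) becomes $p_j\mapsto\alpha p_j$. Both sides are therefore polynomials in $\alpha$, and we may use (2). Group its terms by the partition $S$ of $[n]$ into the nonempty fibres of $d$. Each $S$ arises from $\alpha(\alpha-1)\cdots(\alpha-|S|+1)$ maps $d$. The colouring $(d,c)$ is proper exactly when $c$ is proper on $G_S$. ∎

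## 5. The Schur expansion

Nothing above depends on this section. It uses two published facts.

**(a)** There are reals $r_1<\dots<r_n$ such that $u<_\pi v$ exactly when $r_u+1<r_v$. Conversely, every such sequence defines the poset of a Dyck path [SW, §4].

**(b)** A *$P$-tableau* is a filling of a Young diagram, in English notation, that uses each element of $P$ once and obeys two rules. If $v$ is immediately right of $u$, then $u<_\pi v$. If $v$ is immediately below $u$, then $v\not<_\pi u$. Let $\operatorname{inv}(U)$ count the edges $u<v$ with $u$ in a lower row of $U$ than $v$. Then

$$
\chi_\pi[X;q]=\sum_{P\text{-tableaux }U}q^{\operatorname{inv}(U)}s_{\operatorname{shape}(U)}.
$$

This is [SW, Theorem 6.3], which refines a theorem of Gasharov [Ga].

Fix reals as in (a). After multiplying them by $1-\varepsilon$ for a suitable small $\varepsilon>0$, we may assume that no two differ by an integer. The two ends of an edge then satisfy $|r_u-r_v|<1$.

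The *content* of a cell is its column index minus its row index. For a standard Young tableau $T$, let $\operatorname{ct}_T(i)$ be the content of the cell containing $i$. Define

$$
A(T,\sigma)=\{i\in[n-1]:\ r_{\sigma_i}-\operatorname{ct}_T(i)<r_{\sigma_{i+1}}-\operatorname{ct}_T(i+1)\}.
$$

**Theorem 4.** *For every $n$-Dyck path $\pi$ and every real $\alpha$,*

$$
\chi_\pi^{(\alpha)}[X;q]=\sum_{\lambda\vdash n}\ \sum_{(T,\sigma)\in\operatorname{SYT}(\lambda)\times\mathfrak S_n}
q^{\operatorname{Inv}(\sigma)+g(A(T,\sigma))}{\alpha+|A(T,\sigma)|\brack n}_q\,s_\lambda[X].
$$

*Proof.* As before, let $\alpha$ be a positive integer. For $d:[n]\to D$, define a poset $P_d$ on $[n]$ by placing $u$ below $v$ when $(d(u),u)<(d(v),v)$ in $D\ltimes P$. Its edges are the edges of $P$ on which $d$ is constant.

For large $N$, the reals $r_v+Nd(v)$ represent $P_d$ as in (a), once the vertices are renumbered in the order of these reals. This renumbering preserves the order of the two ends of each edge of $P_d$. So (b) applies to $P_d$.

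In (2), compare $d$ first, and apply (b) to the sum over $c$. This gives

$$
\chi_\pi^{(\alpha)}[X;q]=\sum_d\ \sum_{P_d\text{-tableaux }U}q^{I(d,U)+\sum_v d(v)}\,s_{\operatorname{shape}(U)}. \tag{5}
$$

Here $I(d,U)$ counts the edges $u<v$ of $P$ for which either $d(u)>d(v)$, or $d(u)=d(v)$ and $u$ is in a lower row than $v$.

*Sorting.* Given $d$ and any bijective filling $U$, give each vertex $v$ the key

$$
K(v)=\bigl(d(v),\ r_v-\operatorname{ct}(v)\bigr),
$$

where $\operatorname{ct}(v)$ is the content of its cell. The keys are distinct, and we order them lexicographically. Content rises by $1$ with a step right and falls by $1$ with a step down. Therefore:

- If $v$ is immediately right of $u$, then $u<v$ in $P_d$ exactly when $K(u)<K(v)$.
- If $v$ is immediately below $u$, then $v<u$ in $P_d$ exactly when $K(v)<K(u)$.

So $U$ is a $P_d$-tableau exactly when the keys increase along rows and down columns.

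List the vertices by increasing key as $\sigma_1,\dots,\sigma_n$. Put $d_i=d(\sigma_i)$, and let $T$ have the entry $i$ in the cell of $\sigma_i$. This identifies the pairs $(d,U)$ in (5) with the triples consisting of a standard tableau $T$, a permutation $\sigma$, and a sequence (3) with $A=A(T,\sigma)$. Indeed, (3) says exactly that the keys increase along $\sigma$.

*Inversions.* Let $\{u,v\}$ be an edge with $d(u)=d(v)$. Its ends lie in different rows, because rows are chains of $P_d$. Say $u$ is in the higher row. If $v$ is in the same column as $u$ or further right, then $K(u)<K(v)$, since the keys increase along rows and down columns. Otherwise $\operatorname{ct}(u)\ge\operatorname{ct}(v)+2$, and $|r_u-r_v|<1$ again gives $K(u)<K(v)$.

Thus the end in the higher row comes first in $\sigma$. For an edge with $d(u)\ne d(v)$, the end with smaller $d$ comes first. Hence $I(d,U)=\operatorname{Inv}(\sigma)$. Summing over $d_1,\dots,d_n$ by (4) completes the proof. ∎

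**Example.** Take $h=(2,3,3)$ and $r=(0,\,0.6,\,1.2)$. The two standard tableaux of shape $(2,1)$ have content sequences $(0,1,-1)$ and $(0,-1,1)$. For the first, $A(T,\sigma)=\{2\}$, except that $\sigma=132$ gives $\{1,2\}$. For the second, $A(T,\sigma)=\{1\}$, except that $\sigma=312$ gives $\varnothing$. So the coefficient of $s_{21}$ is

$$
q{\alpha+2\brack3}_q+(q+q^2)(1+3q+q^2){\alpha+1\brack3}_q+q^4{\alpha\brack3}_q.
$$

At $q=1$ the three coefficients are $1,10,1$. This agrees with the difference between the $m_{21}$ and $m_3$ coefficients in [HOY, Example 3.2].

## Appendix A. Symmetry of $\chi_\pi$

This argument is from [SW]. Fix a colour $a$ and a proper colouring, and let $v_1<\dots<v_m$ be the vertices coloured $a$ or $a+1$. An edge $\{v_i,v_j\}$ with $j>i+1$ would make $v_i,v_{i+1},v_j$ a triangle, which two colours cannot colour properly. So these vertices induce a disjoint union of increasing paths, each coloured alternately.

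Swap $a$ and $a+1$ on every path with an odd number of vertices. On such a path exactly half of the edges are inversions, both before and after the swap. No other edge changes status. This involution preserves properness and $\operatorname{inv}$, and exchanges the multiplicities of $a$ and $a+1$. ∎

## Appendix B. The notation of [HOY]

In [HOY], $g(\operatorname{Asc}(w,\sigma))$ is written $\binom n2-nk+\operatorname{comaj}_\pi(w,\sigma)$, where $k$ is the number of ascents. The term $b(w,\sigma)$ is written

$$
\sum_i\operatorname{inv}_{\pi[w^{-1}(\{i\})]}\bigl(\sigma[w^{-1}(\{i\})]\bigr).
$$

Here adjacency must be tested on the *letters* of each subword of $\sigma$, as in our definition. This reading agrees with their equations (3.3) and (6.3).

Testing adjacency on positions would make the formula false. For $h=(2,2,3)$ and $\alpha=2$, the coefficient of $m_3$ is $q(1+q)^2$, and the contributing permutations are $123$, $213$, $132$ and $231$. Our reading gives $q^2+q^3+q+q^2$, which is correct. The positional reading gives $q^2+q^3+q+q$.
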